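# Optimal periodic dividends in the dual model: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pérez and Yamazaki proved that a barrier strategy is optimal when dividends from a spectrally positive Lévy surplus can be paid only at Poisson times. They treated both a terminal payoff at ruin and compulsory bail-outs. We give a short proof of both theorems under the original hypotheses, including the explicit barriers and value functions. One Laplace transform shows that the candidate value solves a one-step Bellman equation on the whole real line. Optimality then follows from the strong Markov property and a telescoping sum.

## 1. The theorem

Let $X$ be a Lévy process with $X_0=0$ and no negative jumps. Assume that it is not a subordinator and that $\mu=\mathbb E X_1$ is finite. The function $\psi(\theta)=\log\mathbb E e^{-\theta X_1}$ is convex on $[0,\infty)$, with $\psi(0)=0$ and $\psi(\infty)=\infty$. For $s>0$, let $\Phi(s)$ be the unique positive root of $\psi=s$.

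Let $T_1<T_2<\cdots$ be the arrival times of an independent Poisson process of rate $r>0$, and put $T_0=0$. Almost surely, $X$ does not jump at any $T_n$. Let $(\mathcal F_t)$ be the usual augmentation of the filtration generated by the two processes. Fix a discount rate $q>0$ and write
$$p=q+r,\qquad \alpha=r/p=\mathbb E e^{-qT_1},\qquad \phi=\Phi(p).$$

A strategy consists of $\mathcal F_{T_n}$-measurable dividends $\ell_n\ge0$ for $n\ge1$, and a capital injection process $R$ that is adapted, nondecreasing and right-continuous, with $R_{0-}=0$. From initial capital $x\ge0$, the surplus is
$$U_t=x+X_t-\sum_{n\ge1:\,T_n\le t}\ell_n+R_t .$$

**Problem A (ruin).** Here $R=0$ and $\tau=\inf\{t>0:U_t<0\}$. We require $\ell_n\le U_{T_n-}$ on $\{T_n\le\tau\}$. For $\rho\in\mathbb R$, find
$$v(x)=\sup\mathbb E\Big[\sum_{n\ge1:\,T_n\le\tau}e^{-qT_n}\ell_n+\rho e^{-q\tau}\Big].$$

**Problem B (bail-outs).** We require $U\ge0$ and $\mathbb E\int_{[0,\infty)}e^{-qt}dR_t<\infty$. For $\beta>1$, find
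$$u(x)=\sup\mathbb E\Big[\sum_{n\ge1}e^{-qT_n}\ell_n-\beta\int_{[0,\infty)}e^{-qt}dR_t\Big].$$

The *barrier strategy at $b\ge0$* pays $\ell_n=(U_{T_n-}-b)^+$. In Problem B it also reflects the surplus at zero: $R_0=0$ and
$$R_t-R_{T_n}=\sup_{T_n\le s\le t}(U_{T_n}+X_s-X_{T_n})^-,\qquad T_n\le t\le T_{n+1}.$$
This $R$ is continuous, because $X$ has no negative jumps.

The scale function $W\ge0$ vanishes on $(-\infty,0)$, is continuous and strictly increasing on $[0,\infty)$, and is defined by
$$\int_0^\infty e^{-\theta y}W(y)\,dy=\frac1{\psi(\theta)-q},\qquad\theta>\Phi(q);\tag{1}$$
see [8, Chapter 8]. For $y\in\mathbb R$, put
$$Z(y)=1+q\int_0^yW(z)\,dz,\qquad J(y)=e^{\phi y}\Big(1-r\int_0^ye^{-\phi z}W(z)\,dz\Big),$$
$$Z_r(y)=\alpha Z(y)+(1-\alpha)J(y),\qquad H(y)=\alpha\Big(\int_0^yZ(z)\,dz-\frac\mu q\Big).$$
These are the functions $Z^{(q)}$, $J^{(q,r)}$, $Z^{(q,r)}$ and $H^{(q,r)}$ of [11]. Finally, let
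$$F(x)=-H(-x)-\frac{Z_r(-x)}\phi\quad(x\in\mathbb R),\qquad \rho_0=F(0)=\frac{\alpha\mu}q-\frac1\phi .$$

**Theorem** (Pérez and Yamazaki [11, Theorems 4.1 and 5.1]).

**(A)** *If $\rho<\rho_0$, there is a unique $b^*>0$ with $F(-b^*)=\rho$. The barrier strategy at $b^*$ is optimal in Problem A, and $v(x)=F(x-b^*)$. If $\rho\ge\rho_0$, the barrier strategy at $b^*=0$ is optimal, and*
$$v(x)=F(x)+(\rho-\rho_0)\big(\alpha+(1-\alpha)e^{-\phi x}\big).$$

**(B)** *There is a unique $b^\dagger>0$ with $Z_r(b^\dagger)=\beta$. The barrier strategy at $b^\dagger$ is optimal in Problem B, and $u(x)=F(x-b^\dagger)$.*

The equation $F(-b)=\rho$ is condition $\mathfrak C_b$ of [11]. The inequality $\rho<\rho_0$ is their criterion $\psi'(0+)<-\frac qr(q+r)(\rho+1/\phi)$. In [11], dividends have the form $\ell_n=\nu(T_n)$ with $\nu$ adapted and càglàd. Our class contains theirs, and the barrier strategies belong to both.

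## 2. Earlier proofs and what is new

Avanzi, Tu and Wong [4] solved Problem A for hyperexponential jumps and $\rho=0$. The proof of the general theorem in [11] has four stages:

1. Obtain the value of every barrier strategy from the fluctuation identities of Avram, Pérez and Yamazaki [5].
2. Select the barrier by smooth fit, treating bounded and unbounded variation separately.
3. Compute the generator on the candidate, above and below the barrier, using scale-function martingales.
4. Prove two verification lemmas by Itô's formula and localization.

Zhao, Chen and Yang [12] treat $\rho=0$, and a fixed-cost variant of Problem B, using the fluctuation identities of [2]. Avanzi, Lau and Wong [3] extend the scale-function approach to dividends with fixed transaction costs.

For Problem B, barrier optimality is now known in more general models. Mata, Noba and Pérez [9] allow two-sided jumps, using pathwise perturbation followed by verification of variational inequalities. Noba [10] treats Markov additive processes and avoids Itô's formula. He reduces the class of strategies, applies dynamic programming between dividend times, and then characterizes the barriers through hitting times. These two papers do not treat Problem A, and they describe the barrier through hitting times rather than scale functions.

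**What is new here is the proof.** It replaces stages 1–3 by one lemma, proved directly from (1). It replaces stage 4 by applying that lemma at stopping times. It needs no stochastic calculus, generator, two-sided exit formula, identity for reflected or Poisson-observed processes, or dynamic programming principle. It also makes no distinction by path variation.

Apart from the definition of $W$, we use the strong Markov property, optional stopping, and uniqueness of Laplace transforms in the following form: two nonnegative measurable functions on $\mathbb R$ agree almost everywhere if their two-sided transforms are finite and equal on an open interval.

Two ideas are borrowed. Working from one decision time to the next is standard; see [1, 7, 10]. That one function, suitably translated, solves both problems was observed in [11], and earlier in [6] for dividends payable at any time.

## 3. A Bellman equation on the whole line

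### The shape of $F$

Taking $\theta=\phi$ in (1) gives $r\int_0^\infty e^{-\phi z}W(z)\,dz=1$. Hence
$$J(y)=r\int_0^\infty e^{-\phi z}W(y+z)\,dz>0,\qquad y\in\mathbb R.\tag{2}$$
Away from zero, $J'=\phi J-rW$. Since $\alpha q=(1-\alpha)r$, we get $Z_r'=(1-\alpha)\phi J$, and by continuity this also holds at zero. Therefore
$$F'(x)=Z_r(-x)>0,\qquad F''(x)=-(1-\alpha)\phi J(-x)<0,\qquad F'(0)=1.\tag{3}$$
As $x\to-\infty$, we have $F'(x)\ge\alpha Z(-x)\to\infty$, and so $F(x)\to-\infty$. This proves that $b^*$ and $b^\dagger$ exist and are unique.

For $x\ge0$, the definition of $F$ reads
$$F(x)=\alpha\Big(x+\rho_0+\frac\mu p\Big)-\frac{1-\alpha}\phi e^{-\phi x},\tag{4}$$
because $\rho_0+\mu/p=\mu/q-1/\phi$.

### The equation

Define
$$G(x)=F(x\wedge0)+x^+,\qquad Qh(x)=\mathbb E\big[e^{-qT_1}h(x+X_{T_1})\big].$$
By (3), $F(y)-y$ is strictly increasing for $y\le0$ and strictly decreasing for $y\ge0$. Thus
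$$G(x)=\max_{\ell\ge0}\{\ell+F(x-\ell)\},$$
and the maximum is attained only at $\ell=x^+$. Also, $G'(x)=F'(x\wedge0)\ge1$.

**Lemma.** *On all of $\mathbb R$, $QG=F$ and $QG'=F'$. The expectations converge absolutely.*

*Proof.* Put $j(x)=J(-x)$ and $j_-=j\mathbf 1_{(-\infty,0)}$. Take $\theta\in(\Phi(q),\phi)$, so that $q<\psi(\theta)<p$, and write $\widehat h=\int_{\mathbb R}e^{\theta x}h(x)\,dx$. By (1), (2), and the fact that $j(x)=e^{-\phi x}$ for $x\ge0$,
$$\widehat j=\frac r{(\phi-\theta)(\psi(\theta)-q)},\qquad \widehat{j_-}=\widehat j-\frac1{\phi-\theta}=\frac{p-\psi(\theta)}r\,\widehat j .$$
By Tonelli's theorem,
$$\widehat{Qj_-}=\mathbb E\big[e^{-qT_1-\theta X_{T_1}}\big]\,\widehat{j_-}=\frac r{p-\psi(\theta)}\,\widehat{j_-}=\widehat j .$$
Hence $Qj_-=j$ almost everywhere. By (3), this says that $Q(-G'')=-F''$ almost everywhere, where we set $G''(0)=0$.

On nonnegative functions, integration over $(x,\infty)$ commutes with $Q$. Integrate twice in this way, reading the limits at infinity from (4). With $\lambda(x)=x+\rho_0$, we obtain for every $x$
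$$Q(G'-1)(x)=F'(x)-\alpha,\qquad Q(\lambda-G)(x)=\alpha\Big(x+\rho_0+\frac\mu p\Big)-F(x).$$
Finally, $Q1=\alpha$ and
$$Q\lambda(x)=\alpha(x+\rho_0)+\mu\,\mathbb E[T_1e^{-qT_1}]=\alpha\Big(x+\rho_0+\frac\mu p\Big).$$
This last expectation converges absolutely, since $\mathbb E|X_t|=O(1+t)$. Both identities follow. ∎

### The three facts used below

Fix $b\ge0$, and put $f(y)=F(y-b)$ and $g(y)=G(y-b)$.

*Paying a dividend.* For $\ell\ge0$,
$$\ell+f(y-\ell)\le g(y),\quad\text{with equality exactly when }\ell=(y-b)^+.\tag{5}$$

*Waiting for the next decision.* Let $S$ be a stopping time, and let $A\in\mathcal F_S$ be contained in $\{T_n\le S<T_{n+1}\}$. Let $V$ be $\mathcal F_S$-measurable and nonnegative on $A$. By the strong Markov property, on $A$ the conditional law of $(T_{n+1}-S,\;X_{T_{n+1}}-X_S)$ given $\mathcal F_S$ is the law of $(T_1,X_{T_1})$. Since $Q$ commutes with translations, the Lemma gives
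$$\mathbb E\big[e^{-qT_{n+1}}g(V+X_{T_{n+1}}-X_S);A\big]=\mathbb E\big[e^{-qS}f(V);A\big],\tag{6}$$
and the same identity with $g',f'$ in place of $g,f$. These expectations are well defined in $(-\infty,\infty]$, because $f$ and $g$ are increasing, $V\ge0$, and $Q|g|(0)<\infty$.

*The remainder.* For any strategy, put
$$c_n=\mathbb E\big[e^{-qT_n}f(U_{T_n});\,T_n\le\tau\big],$$
where $\tau=\infty$ in Problem B. On $\{T_n\le\tau\}$ we have $U_{T_n}\ge0$. Under the barrier strategy at $b$ we also have $U_{T_n}\le b$ for $n\ge1$. Since $f$ is increasing and $\mathbb Ee^{-qT_n}=\alpha^n\to0$,
$$\liminf_{n\to\infty}c_n\ge0\ \text{ for every strategy},\qquad c_n\to0\ \text{ for the barrier strategy at }b.\tag{7}$$

## 4. Proof of (A)

**The case $\rho\le\rho_0$.** Take $b=b^*$, so that $f(0)=\rho$, and fix any strategy. Neither a jump of $X$ nor a dividend can take the surplus below zero. Hence $U_\tau=0$ on $\{\tau<\infty\}$.

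Apply (6) with $V=U_S$, first at $S=T_n$ and then at $S=\tau$:
$$\begin{aligned}
\mathbb E\big[e^{-qT_{n+1}}g(U_{T_{n+1}-});\,T_n\le\tau\big]&=c_n,\\
\mathbb E\big[e^{-qT_{n+1}}g(U_{T_{n+1}-});\,T_n\le\tau<T_{n+1}\big]&=\rho\,\mathbb E\big[e^{-q\tau};\,T_n\le\tau<T_{n+1}\big].
\end{aligned}$$
Here $U$ continues to follow $X$ from ruin until the next decision time, which is why we need the Lemma on the whole line. Subtract the second identity from the first and use (5):
$$c_n-\rho\,\mathbb E\big[e^{-q\tau};\,T_n\le\tau<T_{n+1}\big]\ \ge\ \mathbb E\big[e^{-qT_{n+1}}\ell_{n+1};\,T_{n+1}\le\tau\big]+c_{n+1}.$$
Since $c_0=f(x)$, all terms are finite by induction. Summing gives
$$f(x)\ \ge\ \mathbb E\Big[\sum_{k=1}^ne^{-qT_k}\ell_k\mathbf 1_{\{T_k\le\tau\}}+\rho e^{-q\tau}\mathbf 1_{\{\tau<T_n\}}\Big]+c_n,$$
with equality for the barrier strategy at $b$. Let $n\to\infty$, using monotone convergence on each of the two terms and (7) on $c_n$. Every strategy earns at most $f(x)=F(x-b^*)$, and the barrier strategy earns exactly this amount.

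**The case $\rho>\rho_0$.** For $y\ge0$, let $\kappa_y=\inf\{t>0:X_t<-y\}$. The martingale $e^{-pt-\phi X_t}$ is at most $e^{-pt+\phi y}$ for $t\le\kappa_y$, and $X_{\kappa_y}=-y$ when $\kappa_y<\infty$. Optional stopping gives the classical formula
$$\mathbb E\big[e^{-q\kappa_y};\,\kappa_y<T_1\big]=\mathbb Ee^{-p\kappa_y}=e^{-\phi y}.\tag{8}$$
In particular, $\kappa_0=0$ almost surely.

The payoff of a strategy equals its payoff with terminal value $\rho_0$, plus $(\rho-\rho_0)\mathbb Ee^{-q\tau}$. By the previous case, the barrier strategy at zero maximizes the first term, with value $F(x)$.

It also maximizes the second term. Every strategy has $\tau\ge\kappa_x\wedge T_1$, and this strategy attains equality because $\kappa_0=0$. Finally, by (8),
$$\mathbb Ee^{-q(\kappa_x\wedge T_1)}=1-q\,\mathbb E\int_0^{\kappa_x}e^{-pt}dt=\alpha+(1-\alpha)e^{-\phi x}.$$
This proves (A). ∎

## 5. Proof of (B)

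Take $b=b^\dagger$. By (3), $f'(0)=\beta$, and both $f'$ and $g'$ are at most $\beta$ on $[0,\infty)$. We value each unit of injected capital at the moment it is injected.

Fix a strategy and $n\ge0$. For $t\ge T_n$ and $a>0$, put
$$Y_t=U_{T_n}+X_t-X_{T_n},\qquad\sigma_a=\inf\{t>T_n:R_t-R_{T_n}>a\}.$$
On $\{\sigma_a<T_{n+1}\}$, we have $Y_t+a\ge U_t\ge0$ throughout the nonempty interval $[T_n,\sigma_a)$. Since $Y$ has no negative jumps,
$$Y_{\sigma_a}+a\ge0\quad\text{on }\{\sigma_a<T_{n+1}\}.\tag{9}$$

The event $\{\sigma_a<T_{n+1}\}$ equals $\{a<R_{T_{n+1}-}-R_{T_n}\}$. The fundamental theorem of calculus therefore gives
$$g(U_{T_{n+1}-})=g(Y_{T_{n+1}})+\int_0^\infty g'(Y_{T_{n+1}}+a)\mathbf 1_{\{\sigma_a<T_{n+1}\}}\,da.$$
Multiply by $e^{-qT_{n+1}}$ and take expectations. Apply (6) at $S=T_n$ to the first term. Apply its version for $g'$ at $S=\sigma_a$, with $V=Y_{\sigma_a}+a$, inside the integral. Using (9), we get
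$$\begin{aligned}
\mathbb E\big[e^{-qT_{n+1}}g(U_{T_{n+1}-})\big]
&=c_n+\int_0^\infty\mathbb E\big[e^{-q\sigma_a}f'(Y_{\sigma_a}+a);\,\sigma_a<T_{n+1}\big]\,da\\
&\le c_n+\beta\int_0^\infty\mathbb E\big[e^{-q\sigma_a};\,\sigma_a<T_{n+1}\big]\,da\\
&=c_n+\beta\,\mathbb E\int_{(T_n,T_{n+1})}e^{-qt}dR_t .
\end{aligned}\tag{10}$$
The last step is the change of variables for Stieltjes integrals.

At time $T_{n+1}$ itself, (5) and the bound $g'\le\beta$ give
$$\ell_{n+1}+f(U_{T_{n+1}})\le g(U_{T_{n+1}-}+\Delta R_{T_{n+1}})\le g(U_{T_{n+1}-})+\beta\,\Delta R_{T_{n+1}}.\tag{11}$$
At time zero, $c_0=\mathbb Ef(x+R_0)\le f(x)+\beta\,\mathbb ER_0$. Combining (10) with (11) shows inductively that every $c_n$ is finite. Summing then gives
$$f(x)\ \ge\ \mathbb E\Big[\sum_{k=1}^ne^{-qT_k}\ell_k-\beta\int_{[0,T_n]}e^{-qt}dR_t\Big]+c_n.\tag{12}$$
By (7) and monotone convergence, every admissible strategy earns at most $f(x)$.

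Now consider the barrier strategy at $b$. Before $T_{n+1}$, the time $\sigma_a$ is the first passage of $Y$ below $-a$. By (8),
$$\mathbb E\int_{(T_n,T_{n+1})}e^{-qt}dR_t=\int_0^\infty\mathbb E\big[e^{-qT_n}e^{-\phi(U_{T_n}+a)}\big]\,da\le\frac{\alpha^n}\phi .$$
These bounds are summable, $R$ is continuous, and $R_0=0$, so the strategy is admissible.

For this strategy, (9) is an equality, and hence so is (10). By (5) and the continuity of $R$, (11) is an equality too. Thus (12) is an equality, and (7) shows that the strategy earns $f(x)=F(x-b^\dagger)$. This proves (B). ∎
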